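\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}}
\def\disk{\mathbb{D}} \def\uc{\mathbb{S}}
\def\Fc{\mathcal{F}} \def\Hc{\mathcal{H}} \def\Pc{\mathcal{P}}
\def\Uc{\mathcal{U}} \def\Vc{\mathcal{V}} \def\Xc{\mathcal{X}}
\def\lam{\mathcal{L}}
\def\al{\alpha} \def\be{\beta} \def\la{\lambda} \def\om{\omega}
\def\eps{\varepsilon} \def\vp{\varphi}
\def\ol{\overline} \def\sm{\setminus}
\def\bd{\mathrm{Bd}} \def\ca{\mathrm{ca}} \def\re{\mathrm{re}}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}

\title[Siegel captures and hyperbolic components]
{Siegel capture polynomials and hyperbolic components: a short proof}
\author{Claude}
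\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F46; Secondary 37F10, 37F20, 37F50}
\keywords{Cubic polynomial; Siegel disk; hyperbolic component; lamination}

\begin{abstract}
Consider a cubic polynomial with a marked Siegel fixed point whose
Siegel disk is entered by a critical orbit. Blokh, Ch\'eritat,
Oversteegen and Timorin showed that exactly one bounded hyperbolic
component has this polynomial on its boundary, and they identified the
component. We give a short proof of their theorem. The component is
found by comparing the two critical points in the Koenigs coordinate.
An explicit closing argument on the torus replaces the structure theory
of invariant laminations.
\end{abstract}

\maketitle

\section{Introduction}

Call a polynomial \emph{hyperbolic} if each of its critical orbits
tends to an attracting (possibly superattracting) cycle or to infinity.
Such polynomials form an open set, whose components are the
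\emph{hyperbolic components}. A component is \emph{bounded} if its
members have connected Julia sets. Bounded components are topological
cells \cite{mil12}, but already in degree three it is hard to decide
which maps lie on their boundaries.

A.~Blokh, A.~Ch\'eritat, L.~Oversteegen and V.~Timorin \cite{bcot}
answered this question for cubic polynomials in which an invariant
Siegel disk captures a critical point. (For other work on these maps,
see \cite{Z, wy, acc}.) We reprove their main result, Theorem~A, in
full. As in \cite{bcot}, we find a component by moving the multiplier
radially into the unit disk, and we prove uniqueness by comparing
rational laminations. The simplification comes from three changes.

First, \cite{bcot} controls the perturbed critical points through
degenerating Blaschke products and moduli of annuli. We observe instead
that the captured critical point has too small a Koenigs coordinate to
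lie on the boundary of the linearization domain. The other critical
point must lie there, and so both are attracted.

Second, this observation applies to every perturbation with the same
multiplier. It follows that all other cycles are repelling. This
excludes at once every component with an attracting cycle other than
the marked point.

Third, the laminational part of \cite{bcot} draws on invariant
quadratic gaps \cite{bopt16}, sibling invariant laminations
\cite{bmov13}, wandering gaps \cite{kiw02}, and periodic cutpoints of
dendrites \cite{bfmot}. We use none of these. Their place is taken by
Lemma~\ref{l:close}, whose proof is one paragraph long.

No result of \cite{bcot} is assumed. Besides classical material from
\cite{DH, DH85, Mc, M}, we quote two general facts on hyperbolic
polynomials: bounded components have centers, and Julia sets are
conformally removable. They stand in for the deformation theory of
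\cite{McS} used in \cite{bcot}.

Several ideas are borrowed. Lemma~\ref{l:perturb} is essentially due to
X.~Buff and C.~Petersen \cite{BuPe}, following J.-C.~Yoccoz
\cite{yoc95}. Reading the size of a linearization domain from a
critical point is Yoccoz's method for quadratic polynomials; see
\cite{che20} for cubic slices. Corollary~\ref{c:rep} uses A.~Douady's
polynomial-like perturbation \cite{dou83}, and its conclusion belongs
with the known refinements of the Fatou--Shishikura inequality, cf.\
\cite{bclos}. Lemma~\ref{l:close} adapts the closing lemma of
hyperbolic dynamics \cite{bow}. Lemmas~\ref{l:same} and~\ref{l:rigid}
are well known; for a general form of the latter, see
\cite[Proposition 4.3]{gz}. We prove all these statements below.

\section{Detailed statement of the result}

For a polynomial $g$, let $J(g)$ be the Julia set, $K(g)$ the filled
Julia set, and $\Omega(g)=\C\sm K(g)$. Put $\disk_r=\{|z|<r\}$,
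$\disk=\disk_1$, and $\uc=\bd(\disk)\cong\R/\Z$. Our parameter space is
the family $\Fc\cong\C^2$ of polynomials
$$
f_{\la,b}(z)=\la z+bz^2+z^3 .
$$
Its subset $\Fc_{at}$ is given by $|\la|<1$. For $g\in\Fc_{at}$, the
immediate basin of $0$ is denoted by $A(g)$.

\begin{dfn}
A map $f\in\Fc$ is an \emph{IS-capture polynomial} if it has a Siegel
disk $\Delta$ around $0$ and a critical point $\ca(f)$ whose orbit
enters $\Delta$.
\end{dfn}

The closure of the critical orbits contains $\bd(\Delta)$
\cite[Theorem 11.17]{M}, while the orbit of $\ca(f)$ stays away from
$\bd(\Delta)$. Hence $f$ has a second critical point $\re(f)\ne\ca(f)$,
whose orbit is infinite and bounded. In particular, $J(f)$ is connected
and contains no preperiodic critical point.

Let $\Hc$ be the set of $g\in\Fc_{at}$ both of whose critical orbits
converge to $0$. Within a hyperbolic component no cycle is indifferent,
and the attracting cycles move continuously, keeping their number and
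periods. Thus $\Hc$ is a union of bounded hyperbolic components.

\begin{dfn}
The \emph{principal hyperbolic component} $\Pc^\circ$ consists of the
maps $g\in\Hc$ for which $J(g)$ is a Jordan curve or, equivalently,
both critical points lie in $A(g)$. The remaining maps in $\Hc$ are
\emph{IA-capture polynomials}, and their hyperbolic components are
\emph{of IA-capture type}.
\end{dfn}

We check in Corollary~\ref{c:princ} that $\Pc^\circ$ is indeed a single
component.

Suppose that $g\in\Fc$ has connected Julia set. External rays are
defined by the B\"ottcher coordinate asymptotic to the identity. If the
ray of argument $\al$ lands, we call its landing point $\gamma_g(\al)$.
Group the arguments in $\Q/\Z$ into classes according to their landing
points. The \emph{rational lamination} $\lam^r_g$ consists of the edges
of the convex hulls of these classes, along with the rational points of
$\uc$. If $J(g)$ is locally connected, the same construction with
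$\R/\Z$ in place of $\Q/\Z$ gives the \emph{full lamination} $\lam_g$.
Elements of a lamination are \emph{leaves}, and convergence of leaves
means convergence of their endpoints.

\begin{thmA}[\cite{bcot}]
An IS-capture polynomial $f$ lies on the boundary of exactly one
bounded hyperbolic component $\Uc$ of $\Fc$. We have
$\Uc\subset\Hc\subset\Fc_{at}$, and
$$
\lam^r_P=\lam^r_f,\qquad \lam_P=\ol{\lam^r_P}
\qquad\text{for all } P\in\Uc .
$$
No other component in $\Hc$ has rational lamination $\lam^r_f$. One of
the following holds:
\begin{enumerate}
\item $J(f)$ has no periodic cutpoints, and $\Uc=\Pc^\circ$;
\item $J(f)$ has a repelling periodic cutpoint, and $\Uc$ is of
IA-capture type.
\end{enumerate}
\end{thmA}

\section{Rays and laminations}

\subsection{Rays}

We need the following classical facts.

\begin{thm}\label{t:rays}
Let $g\in\Fc$ have connected Julia set.
\begin{enumerate}
\item \textup{\cite[Section 18]{M}} Every rational ray lands at a point
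that eventually maps to a repelling or parabolic cycle. Only finitely
many rays land at that point, and all are rational. Every repelling
periodic point is the landing point of a periodic ray.
\item \textup{\cite[Lecture VIII, Section II, Proposition 3]{DH}}
Suppose that $\al$ is rational, and that the orbit of $\gamma_g(\al)$
falls on a repelling cycle and contains no critical point. Then the
landing point of the ray of argument $\al$ depends continuously on the
polynomial near $g$.
\item \textup{\cite[Section 6.1]{Mc}} A point $x\in J(g)$ is a cutpoint
of $J(g)$ if and only if at least two rays land at $x$.
\end{enumerate}
\end{thm}

In \cite{Mc}, part (3) is stated for cutpoints of $K=K(g)$. These are
also the cutpoints of $J=J(g)$. Indeed, if $J\sm\{x\}$ is connected,
then so is $K\sm\{x\}$, since the boundary of each interior component
of $K$ meets $J\sm\{x\}$. If $K\sm\{x\}$ is connected, then $J\sm\{x\}$
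is the intersection of two closed connected sets covering the plane
$\widehat\C\sm\{x\}$, and so it is connected by unicoherence.

\subsection{Rational lamination}

\begin{lem}\label{l:same}
Let $\Vc$ be a bounded hyperbolic component of $\Fc$. Let $\Xc$ be the
set of maps in $\ol\Vc$ with no parabolic cycle and no preperiodic
critical point in the Julia set. Then all maps in $\Xc$ have the same
rational lamination.
\end{lem}

\begin{proof}
Since $\Vc\subset\Xc\subset\ol\Vc$, the set $\Xc$ is connected, and its
members have connected Julia sets. Fix rational $\al$ and $\be$. By
Theorem~\ref{t:rays}, the points $\gamma_g(\al)$ and $\gamma_g(\be)$
depend continuously on $g\in\Xc$. Both solve $g^{n+p}(z)=g^n(z)$, for
some $n\ge0$ and $p\ge1$ depending only on $\al$ and $\be$. They are
simple roots, because their orbits avoid critical points and end on
repelling cycles. Therefore the condition $\gamma_g(\al)=\gamma_g(\be)$
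is both open and closed in $\Xc$.
\end{proof}

\subsection{Full lamination}\label{ss:full}

Let $P\in\Fc$ be hyperbolic with connected Julia set. We recall the
standard properties of such maps \cite[Section 19]{M}. The inverse
B\"ottcher map extends to a continuous surjection
$\Psi_P:\C\sm\disk\to\ol{\Omega(P)}$, whose restriction to $\uc$ is
$\gamma_P$. The bounded Fatou components are Jordan domains, their
diameters tend to zero, and each lies in the basin of an attracting
cycle. Finally, $P$ is expanding on $J(P)$, so there is $\kappa>0$ such
that two orbits in $J(P)$ that remain $\kappa$-close forever are equal.

The set
$$
E_P=\{(\al,\be)\in(\R/\Z)^2:\gamma_P(\al)=\gamma_P(\be)\}
$$
is compact. Since $\gamma_P(3\al)=P(\gamma_P(\al))$, it is invariant
under multiplication by $3$.

\begin{lem}\label{l:close}
Rational points are dense in $E_P$.
\end{lem}

\begin{proof}
Take $\delta>0$ so small that $|\gamma_P(\al)-\gamma_P(\be)|<\kappa$
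whenever $(\al,\be)$ is $\delta$-close to $E_P$. Then a point of the
torus whose entire orbit under tripling is $\delta$-close to $E_P$
belongs to $E_P$. Let $x\in E_P$. By compactness, there are $k>n\ge0$
and $v\in\R^2$ with $|v|<\delta$ and $3^kx=3^nx+v$ on the torus. Set
$$
y=x-\frac{v}{3^k-3^n}.
$$
Then $3^ky=3^ny$. So $y$ is rational, and its orbit consists of the
points $3^jy$ with $0\le j<k$. For these $j$ we have $3^j<3^k-3^n$, so
$3^jy$ is $\delta$-close to $3^jx\in E_P$. Hence $y\in E_P$, and $y$ is
$\delta$-close to $x$.
\end{proof}

\begin{cor}\label{c:lam}
We have $\lam_P=\ol{\lam^r_P}$. If $J(P)$ is a Jordan curve, then no
two rays of $P$ land together. Otherwise, two distinct periodic rays
land together.
\end{cor}

\begin{proof}
Since rays do not cross, distinct classes of the relation $E_P$ have
disjoint convex hulls. So a chord with equivalent endpoints is a leaf
exactly when no other such chord crosses it. As $E_P$ is closed and
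crossing is an open condition, $\lam_P$ is closed. It contains
$\lam^r_P$ by Theorem~\ref{t:rays}(1), and hence contains
$\ol{\lam^r_P}$.

Conversely, points of $\uc$ clearly belong to $\ol{\lam^r_P}$. Let
$\ell\in\lam_P\sm\lam^r_P$ have endpoints $\al\ne\be$. Their class
contains no rational point. Choose a rational $(\al',\be')\in E_P$
close to $(\al,\be)$. The class of $\al'$ and $\be'$ is finite and lies
in one of the two open arcs bounded by $\al$ and $\be$. Its first and
last points in that arc span a leaf of $\lam^r_P$, and they are at
least as close to $\al,\be$ as $\al',\be'$ are. Thus
$\ell\in\ol{\lam^r_P}$.

By Carath\'eodory's theorem, $J(P)$ is a Jordan curve if and only if
$\gamma_P$ is injective. If it is not injective, Lemma~\ref{l:close}
gives two distinct rational rays landing together. Their iterated
images remain distinct, because $P$ is locally injective at points of
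$J(P)$, and they are eventually periodic.
\end{proof}

\section{Preliminaries to Theorem A}

\subsection{A perturbation lemma}\label{ss:pl}

\begin{thm}[{\cite[Section 8, especially Lemma 8.5]{M}}]\label{t:koenigs}
Let $g$ be a polynomial of degree at least two. Every attracting cycle
of $g$ attracts a critical point. If $g(0)=0$ and $\mu=g'(0)$ satisfies
$0<|\mu|<1$, then the Koenigs function $\vp_g=\lim\mu^{-n}g^n$ is
holomorphic on the basin of $0$, and $\vp_g\circ g=\mu\vp_g$. Its local
inverse at $0$ extends to a largest disk $\disk_t$, and
$|\vp_g(\om)|=t$ for some critical point $\om$ in the basin.
\end{thm}

By the Straightening Theorem \cite{DH85}, a polynomial-like map is
conjugate to a polynomial, conformally on the interior of its filled
Julia set. So Theorem~\ref{t:koenigs} holds for polynomial-like maps
too.

Let $f=f_{\la,b}$ have a Siegel disk $\Delta$ around $0$. Let
$\vp:\Delta\to\disk_r$ be the conformal map with $\vp\circ f=\la\vp$
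and $\vp'(0)=1$, and put $\Delta_\rho=\vp^{-1}(\disk_\rho)$. For any
polynomial $q$ with $q(0)=0$ and $q'(0)=\la$, set
$$
f_\eps=f-\eps q,\qquad \eps>0 .
$$
The multiplier of $f_\eps$ at $0$ is $(1-\eps)\la$. As $q$ may have
high degree, we fix a large disk $D$ and restrict $f_\eps$ to the
component of $f_\eps^{-1}(D)$ containing $0$. For small $\eps$, this is
a polynomial-like map of degree three. Its domain contains a fixed
neighborhood of $K(f)$, and its two critical points are close to those
of $f$. Let $\vp_\eps$ be its Koenigs function.

\begin{lem}\label{l:perturb}
Fix $\rho<r$. For small $\eps>0$, the disk $\Delta_\rho$ lies in the
basin of $0$ for $f_\eps$, and $\vp_\eps$ is univalent on it. Moreover,
$\vp_\eps\to\vp$ locally uniformly on $\Delta_\rho$ as $\eps\to0$.
\end{lem}

\begin{proof}
Put $F_\eps=\vp\circ f_\eps\circ\vp^{-1}$. Uniformly on compact subsets
of $\disk_r$, we have $F_\eps(w)=\la w(1-\eps u(w)+O(\eps^2))$, where
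$u$ is holomorphic on $\disk_r$ and $u(0)=1$. Hence, for each fixed
$N$,
$$
F_\eps^N(w)=\la^Nw\bigl(1-\eps S_N(w)+O(\eps^2)\bigr),\qquad
S_N(w)=\sum_{j=0}^{N-1}u(\la^jw).
$$
Since $\la$ is not a root of unity, averaging the Taylor series of $u$
term by term gives $S_N/N\to1$ uniformly on $\ol\disk_\rho$. Fix $N$
with $\operatorname{Re}S_N\ge2$ there. For small $\eps$ we obtain
$$
|F^N_\eps(w)|\le(1-\eps)|w|\qquad\text{for } |w|\le\rho .
$$
So $f^N_\eps$ maps $\Delta_\rho$ into itself, and $\Delta_\rho$ lies in
the basin of $0$.

As $f^N$ is univalent on $\Delta$, the map $f_\eps^N$ is univalent on
$\Delta_\rho$ for small $\eps$. So are its iterates and, by Hurwitz's
theorem, so is $\vp_\eps$. The maps $\vp_\eps$ are tangent to the
identity at $0$, so they form a normal family on $\Delta_\rho$. Any
limit as $\eps\to0$ linearizes $f$ and is tangent to the identity.
Hence it equals $\vp$.
\end{proof}

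\subsection{Hyperbolic components}

\begin{thm}[McMullen; see \cite{mil12}]\label{t:center}
In the space of monic centered polynomials of a given degree, every
bounded hyperbolic component contains a postcritically finite map.
\end{thm}

\begin{thm}[{\cite[Corollary 2]{jon}}]\label{t:jones}
If $P$ is a hyperbolic polynomial, then every homeomorphism of
$\widehat\C$ that is holomorphic off $J(P)$ is a M\"obius
transformation.
\end{thm}

\begin{lem}\label{l:rigid}
If $P,Q\in\Hc$ and $\lam^r_P=\lam^r_Q$, then $P$ and $Q$ lie in the
same hyperbolic component of $\Fc$.
\end{lem}

\begin{proof}
Conjugate $P$ by a translation to a centered polynomial, and join it to
a postcritically finite map by a path of hyperbolic maps
(Theorem~\ref{t:center}). Along the path, the only attracting cycle is
a continuously moving fixed point. Translating this point to $0$ gives
a path in $\Hc$. Do the same for $Q$. By Lemma~\ref{l:same}, we may
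thus assume that all critical orbits of $P$ and $Q$ land on $0$. We
will show that then $P=Q$.

By Lemma~\ref{l:close} we have $E_P=E_Q$. So the formula
$h\circ\Psi_P=\Psi_Q$ defines a homeomorphism
$h:\ol{\Omega(P)}\to\ol{\Omega(Q)}$ conjugating $P$ to $Q$. It is
conformal on $\Omega(P)$, and $h(z)/z\to1$ at infinity.

The bounded Fatou components are precisely the interiors of the Jordan
curves in the Julia set. So the rule $\bd(V^*)=h(\bd(V))$ gives a
bijection $V\mapsto V^*$ from those of $P$ to those of $Q$, and this
bijection respects the dynamics. In particular, $A=A(P)$ corresponds to
$A^*=A(Q)$. Since the diameters tend to zero, any homeomorphisms
$\ol V\to\ol{V^*}$ extending $h$ combine with $h$ into a homeomorphism
of $\widehat\C$. The latter preserves orientation, as it does so on
$\Omega(P)$. Hence each $h:\bd(V)\to\bd(V^*)$ preserves orientation. We
claim that the extensions can be chosen conformal.

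By Theorem~\ref{t:koenigs}, we have $P'(0)=0$, since otherwise some
critical orbit would never land on $0$. For the same reason, the
B\"ottcher coordinate at $0$ extends to a conformal map
$\chi_A:A\to\disk$ conjugating $P$ to $w\mapsto w^d$, where $d\ge2$
\cite[Theorem 9.3]{M}. Thus $0$ is the only point of $A$ with finite
orbit. Any other bounded Fatou component $V$ is mapped onto $A$ by some
$P^n$, with no critical value other than $0$. So there is a conformal
map $\chi_V:V\to\disk$ with $\chi_A(P^n(z))=\chi_V(z)^k$ for some
$k\ge1$. Define $\chi_{V^*}$ likewise for $Q$. The exponents $d$ and
$k$ are the same for $Q$, because they are the degrees on the
boundaries. All these coordinates extend to the closures. The
orientation preserving circle homeomorphisms
$\eta_V=\chi_{V^*}\circ h\circ\chi_V^{-1}$ satisfy
$$
\eta_A(w)^d=\eta_A(w^d),\qquad \eta_V(w)^k=\eta_A(w^k).
$$
Write $\eta_A(w)=we^{i\tau(w)}$ with $\tau:\uc\to\R$ continuous. By the
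first equation, $d\cdot\tau(w)-\tau(w^d)$ is constant. So
$\max\tau-\min\tau$ equals $d$ times itself, and $\tau$ is constant. By
the second equation, $(\eta_V(w)/w)^k$ is then constant. Hence every
$\eta_V$ is a rotation, and $\chi_{V^*}^{-1}\circ\eta_V\circ\chi_V$
extends $h$ conformally to $V$, as claimed.

The extended map $h$ is affine by Theorem~\ref{t:jones}. Since $h(0)=0$
and $h(z)/z\to1$ at infinity, $h$ is the identity, and $P=Q$.
\end{proof}

\begin{cor}\label{c:princ}
The set $\Pc^\circ$ is a hyperbolic component of $\Fc$.
\end{cor}

\begin{proof}
By Corollary~\ref{c:lam}, it consists of the maps in $\Hc$ with the
same rational lamination as $z^3$. Apply Lemmas~\ref{l:same}
and~\ref{l:rigid}.
\end{proof}

\section{Proof of Theorem A}

From now on, $f=f_{\la,b}$ is an IS-capture polynomial. We keep the
notation of Subsection~\ref{ss:pl}, and write $\ca(f_\eps)$ and
$\re(f_\eps)$ for the critical points of $f_\eps$ near $\ca(f)$ and
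$\re(f)$.

\begin{lem}\label{l:both}
For each choice of $q$ and all sufficiently small $\eps>0$, both
$\ca(f_\eps)$ and $\re(f_\eps)$ are attracted to $0$.
\end{lem}

\begin{proof}
Choose $m$ with $v=f^m(\ca(f))\in\Delta$, and then $s$ and $\rho$ with
$|\vp(v)|<s<\rho<r$. By Lemma~\ref{l:perturb}, the point $\ca(f_\eps)$
is attracted to $0$ for small $\eps$, and
$$
|\vp_\eps(\ca(f_\eps))|
=\frac{|\vp_\eps(f^m_\eps(\ca(f_\eps)))|}{(1-\eps)^m}
\longrightarrow|\vp(v)|<s .
$$
By the same lemma and Rouch\'e's theorem, for small $\eps$ the map
$\vp_\eps$ sends $\Delta_\rho$ univalently onto a domain containing
$\disk_s$. So Theorem~\ref{t:koenigs} gives a critical point $\om$ in
the basin of $0$ with $|\vp_\eps(\om)|\ge s$. It cannot be
$\ca(f_\eps)$, so it is $\re(f_\eps)$.
\end{proof}

\begin{cor}\label{c:rep}
Every cycle of $f$ other than $\{0\}$ is repelling.
\end{cor}

\begin{proof}
Suppose that $Z\ne\{0\}$ is a non-repelling cycle. Choose a polynomial
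$q$ with $q=0$ and $q'=f'$ on the finite set $Z\cup\{0\}$. Then $Z$ is
a cycle of $f_\eps$, and it is attracting because $f'_\eps=(1-\eps)f'$
on $Z$. By Lemma~\ref{l:both}, it attracts neither critical point of
the polynomial-like map $f_\eps$. This contradicts
Theorem~\ref{t:koenigs}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $q(z)=\la z$, so that $f_\eps=f_{(1-\eps)\la,b}$. By
Lemma~\ref{l:both}, these maps form an arc in $\Hc$ for small $\eps>0$.
The arc lies in one bounded hyperbolic component $\Uc\subset\Hc$. Since
$f$ is not hyperbolic, $f\in\bd(\Uc)$.

Let $\Vc$ be any bounded hyperbolic component with $f\in\bd(\Vc)$. Let
$p$ be a common multiple of the periods of the attracting cycles of its
maps. The point $0$ is a simple fixed point of $f^p$, since
$\la^p\ne1$. All other fixed points of $f^p$ are repelling by
Corollary~\ref{c:rep}. Hence, for $g\in\Vc$ close to $f$, all nonzero
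fixed points of $g^p$ are repelling. So $\{0\}$ is the only attracting
cycle of $g$, and $\Vc\subset\Hc$.

The map $f$ has no parabolic cycle and no preperiodic critical point in
$J(f)$. By Lemma~\ref{l:same}, all maps in $\Uc$ and in $\Vc$ have
rational lamination $\lam^r_f$. By Lemma~\ref{l:rigid}, only one
component in $\Hc$ has this property. Thus $\Vc=\Uc$. The equality
$\lam_P=\ol{\lam^r_P}$ for $P\in\Uc$ is part of Corollary~\ref{c:lam}.

It remains to prove the alternative. If $\Uc=\Pc^\circ$, then by
Corollary~\ref{c:lam} no two rational rays of $f$ land together. Every
periodic point in $J(f)$ is repelling, so by Theorem~\ref{t:rays} it is
the landing point of exactly one ray and is not a cutpoint. This is
case~(1). Otherwise, by Corollary~\ref{c:princ}, the component $\Uc$ is
disjoint from $\Pc^\circ$, and so it is of IA-capture type. By
Corollary~\ref{c:lam}, two distinct periodic rays land together for
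$P\in\Uc$, and hence also for $f$. Their landing point is periodic. It
is repelling by Corollary~\ref{c:rep}, and it is a cutpoint of $J(f)$
by Theorem~\ref{t:rays}(3). This is case~(2).
\end{proof}

\end{document}
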